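\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hf}{\mathscr H''_f}
\newcommand{\Gf}{\mathscr G_f}
\newcommand{\Ct}{\C\{\!\{\tau\}\!\}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\dd}{\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\par\bigskip\noindent}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large A Dual Basis for the Gauss-Manin Systems of Deformations}
\smallskip
\centerline{\large of nearly Brieskorn-Pham Polynomials}
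\bigskip\medskip

{\narrower\small\noindent
{\bf Abstract.} Let $f$ be a semi-weighted-homogeneous polynomial whose principal part is of Brieskorn-Pham type, or of chain or loop type in two variables. M.~Saito gave an algorithm for the expansion coefficients in the Gauss-Manin system which govern the roots of the Bernstein-Sato polynomial of $f$. For a simple spectrum he showed that they contain every monomial of the expected weight in the deformation parameters, with sign given by the parity of the degree. We give a direct proof by writing down the dual of the basis in which the expansion is taken. This requires only the recurrence of the rising factorial and the exponential series, and it gives every coefficient as a single product. The comparison of filtrations and the induction in the original proof are not needed, nor is its bound on the minimal spectral number.\par}

\head{Introduction}
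Let $f_1=\sum_{i=1}^nc_ix^{\va_i}$, with $n\ge2$, $c_i\in\C^*$, $\va_i\in\N^n$, be one of the polynomials in the following table. Here BP stands for Brieskorn-Pham, $e_i\ge3$, $a,b\ge2$, and the intervals in the table consist of integers.
$$\begin{array}{l|l|l|l}
\text{type}&f_1&E&\theta(\nu)\\ \hline
\rule{0pt}{15pt}\text{BP}&\sum_ic_ix_i^{e_i}&\prod_i[1,e_i{-}1]&(\nu_i/e_i)_i\\[4pt]
\text{chain}&c_1x^a+c_2xy^b&([1,a]{\times}[1,b{-}1])\cup\{(1,b)\}&\bigl(\frac{b\nu_1-\nu_2}{ab},\frac{\nu_2}b\bigr)\\[4pt]
\text{loop}&c_1x^ay+c_2xy^b&[1,a]{\times}[1,b]&\bigl(\frac{b\nu_1-\nu_2}{ab-1},\frac{a\nu_2-\nu_1}{ab-1}\bigr)
\end{array}\leqno(1)$$
These are the polynomials of {\it nearly BP type} treated in \cite{Sa3}. (The other binomials in two variables with an isolated singularity have type $A$, and there are then no parameters to consider.) The monomials $x^{\rho-\one}$ for $\rho\in E$, where $\one=(1,\dots,1)$, are the usual basis of the Jacobian ring. The last column gives the coordinates of $\nu$ in the basis $(\va_i)$, and their sum is the {\it weight} of $x^\nu$:
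$$\nu=\sum_i\theta_i(\nu)\,\va_i,\qquad\al(\nu):=\sum_i\theta_i(\nu).$$
The weight $w_i$ of each variable $x_i$ is positive.

Let $\vb_j$ ($j\in J$) be the vectors such that $\vb_j+\one\in E$ and $\ga_j:=\al(\vb_j)-1>0$. Consider
$$f=f_1+h,\qquad h=\sum_{j\in J}u_jx^{\vb_j}\quad(u_j\in\C),$$
and give $u_j$ the weight $\ga_j$. Write $E=\{\rho_1,\dots,\rho_\mu\}$ so that the numbers $\al_k:=\al(\rho_k)$ increase weakly. Then $\mu$ is the Milnor number of $f$ at $0$, and the $\al_k$ are its spectral numbers, which are symmetric about $n/2$, see \cite{St}, \cite{Va}.

Let $\om_k$ be the class of $x^{\rho_k-\one}\rd x_1\wedge\dots\wedge\rd x_n$ in the Gauss-Manin system $\Gf$, and let $v_k:=\om_k^{(\al_k)}$ be the term of exponent $\al_k$ in its asymptotic expansion, see 1.1 below. The $v_k$ are the leading terms of the $\om_k$, and form a basis of $\Gf$ over $K:=\C\{\!\{\dd_t^{-1}\}\!\}[\dd_t]$. (Both facts will come out of the proof.) Hence we can write
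$$\om_k=\sum_{l=1}^\mu g_{k,l}\,v_l,\qquad g_{k,l}=\sum_{r\in\Z}g_{k,l}^{(r)}\,\dd_t^{\,r}\in K.\leqno(2)$$
These series are of interest because of Malgrange's theorem \cite{Ma}. If the $\al_k$ are distinct, the roots of the reduced Bernstein-Sato polynomial are the numbers $r_l-\al_l$, where $r_l$ is the highest power of $\dd_t$ occurring in $g_{1,l},\dots,g_{\mu,l}$, see \cite[Corollary 1]{Sa3}.

The main results of \cite{Sa3} are its Theorems 1 and 2, and we keep this numbering. The first provides an algorithm, free of Gr\"obner bases, for the coefficient of the highest power of $\dd_t$ that the weights allow in $g_{k,l}$. We prove it for all the coefficients. Put $(z)_p:=z(z+1)\cdots(z+p-1)$ for $p\in\N$, with $(z)_0=1$.

\sub{Theorem 1.} {\it We have
$$g_{k,l}=\sum_{(m,p)}\frac{(-u)^m}{m!}\,\prod_{i=1}^n\frac{\bigl(\theta_i(\rho_l)\bigr)_{p_i}}{c_i^{\,p_i}}\;\dd_t^{\,|m|-|p|},\leqno(3)$$
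where $(m,p)\in\N^J\times\N^n$ runs over the solutions of
$$\rho_k+\sum_jm_j\vb_j=\rho_l+\sum_ip_i\va_i.\leqno(4)$$
In particular each $g_{k,l}^{(r)}$ is a finite sum of explicit products, and is computed without Gr\"obner bases.}
\medskip

Note that $m$ determines $p$, so each monomial $u^m$ occurs at most once in (3). The cost of the computation is estimated in 1.3. For the second theorem we need the condition
$$\text{every non-integral spectral number has multiplicity one.}\leqno{\rm(M)}$$
This is the weaker of the two forms of condition (M1) admitted in \cite{Sa3}.

\sub{Theorem 2.} {\it The coefficient $g_{k,l}^{(r)}$ is a weighted homogeneous polynomial of degree $\al_l-\al_k-r$ in the $u_j$. Assume {\rm(M)} and $r\ge1$. Then every monomial $u^m$ of this weighted degree has a nonzero coefficient in $g_{k,l}^{(r)}$, and the sign of this coefficient is $(-1)^{|m|}$ when the $c_i$ are positive. If $\ga_j=\al_l-\al_k-1$, then $u_j$ has coefficient $-1$ in $g_{k,l}^{(1)}$.}
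\medskip

Theorem 2 of \cite{Sa3} is the case $r=1$, $\al_1\ge\frac n2-1$. The $c_i$ are positive in all the normal forms used there, and the assertion on signs needs such a normalization, see Remark 2.2.

The argument in \cite[1.2]{Sa3} is a descending induction on the weight of monomial forms, based on an Euler relation. It relies on the identification of the weight filtration with the $V$-filtration, on the graded isomorphism between the Gauss-Manin systems of $f$ and $f_1$, and on separate reduction rules for the three types, see \cite[Remarks 1.1b, 1.1c]{Sa3}. The coefficient of $u^m$ then appears as a sum over the orderings of its factors. None of these steps occurs below. We define $\mu$ linear forms by a formula, check that they respect the relations defining $\Gf$, and observe that they are dual to the $v_l$. Their values on $\om_k$ are (3).

The ingredients have a history. For $f_1=x^a+y^b$ with $a,b$ coprime and $r=1$, the sum in (3) is, up to a constant factor, the one found by Cassou-Nogu\`es \cite{Ca} for residues of integrals of $f^s$. It is restated and applied in \cite{AM}, and residue formulas for arbitrary plane branches are given in \cite{BG}. Gamma series solving Gauss-Manin systems go back at least to Noumi \cite{No}. Multiplication by $e^{-h\dd_t}$ is the exponential operator of Li, Li and K.~Saito \cite{LLS}. It is used in \cite[Proposition 1.3 and 2.3]{Sa2}, formally in the parameters, to compute primitive forms of BP polynomials. Our contribution is to combine these ideas into linear forms on $\Gf$ itself, for fixed $u$ and for the three types at once, so that no second Gauss-Manin system has to be compared with $\Gf$. No result of the papers mentioned in this paragraph, or of \cite{Sa3}, is used in the proofs.

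Section 1 contains the proofs. In Section 2 we recover by hand some values obtained by computer in \cite{Sa3}.

\head{1. Construction of the dual basis}
In this section we recall the definitions, construct the linear forms, and derive the two theorems.

\sub{1.1. Brieskorn lattices and exponents.} Write $\tau:=\dd_t^{-1}$, and let $\Omega^p$ denote the germs of holomorphic $p$-forms at $0\in\C^n$. From the general theory of isolated singularities we use only the two facts which give a meaning to (2), see \cite{Br}, \cite{SS}, \cite{Sa1}.

\smallskip\noindent
(a) The Brieskorn lattice $\Hf:=\Omega^n/\rd f\wedge\rd\Omega^{n-2}$ carries the operators
$$t[\om]=[f\om],\qquad\tau[\rd\eta]=[\rd f\wedge\eta],\qquad\text{with}\quad[t,\tau]=\tau^2.$$
It is free of rank $\mu$ over the discrete valuation ring $\Ct\subset\C[[\tau]]$. So $\Gf:=\Hf[\tau^{-1}]$ has dimension $\mu$ over the field $K$.

\smallskip\noindent
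(b) Each $\om\in\Gf$ has a unique asymptotic expansion $\om=\sum_\beta\om^{(\beta)}$, where $\om^{(\beta)}\in\Gf$ is killed by a power of $\dd_tt-\beta$. Here $\beta$ runs over a sequence of rational numbers increasing to infinity, and the sum converges for the topology defined by the $\tau^q\Hf$.

\smallskip
We also need two observations about the exponents. The first is read off from (1):
$$\text{if }\rho\in E,\text{ then either }\theta(\rho)\in(0,1)^n,\text{ or }n=2\text{ and }\rho\in\{\va_1,\va_2\}.\leqno(1.1.1)$$
The second is
$$\theta_i(\vb_j)\ge0\quad\text{for all }i,j.\leqno(1.1.2)$$
This is clear in the BP case. For $n=2$, the two numbers $\theta_i(\vb_j)=\theta_i(\vb_j+\one)-\theta_i(\one)$ are at most $1$ by (1.1.1), and their sum exceeds $1$. So both are positive.

\sub{1.2. Proof of Theorem 1.} For $z\in[0,1]$ and a negative integer $p$, put
$$(z)_p:=\frac1{(z-1)(z-2)\cdots(z+p)}\quad\text{if }z<1,\qquad(1)_p:=0.$$
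Then $(z)_{p+1}=(z+p)(z)_p$ for all $p\in\Z$, except when $(z,p)=(1,-1)$.

Fix $l$, and set $z_i:=\theta_i(\rho_l)$. For $\nu\in\N^n\setminus\{0\}$, define
$$L(x^\nu):=\begin{cases}\tau^{\al(\nu)}\prod_ic_i^{-p_i}(z_i)_{p_i}&\text{if }p:=\theta(\nu-\rho_l)\in\Z^n,\\[2pt]0&\text{otherwise.}\end{cases}$$
Since $z_i+p_i=\theta_i(\nu)$, the above recurrence gives
$$L(c_ix^{\va_i}x^\nu)=\theta_i(\nu)\,\tau L(x^\nu).\leqno(1.2.1)$$
This holds also if $(z_i,p_i)=(1,-1)$. Indeed, $n=2$ in that case by (1.1.1), and the other index $i'$ has $z_{i'}=0$ and $p_{i'}=\al(\nu)>0$. So both sides contain the factor $(0)_{p_{i'}}=0$.

Give $\tau$ the weight $1$. Consider formal sums $\psi$ of multiples of the $x^\nu\tau^q$ ($\nu\ne0$, $q\in\Z$) having only finitely many terms of weight below any given bound. As $L$ preserves weights, it extends termwise and $\tau$-linearly to these sums, with values in $\tau^{\al_l}\C((\tau))$. With $D_s:=x_s\dd_{x_s}$ we have
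$$L\bigl((D_sf_1)\psi\bigr)=\tau L(D_s\psi),\qquad L(f_1\psi+\tau^2\dd_\tau\psi)=\tau^2\dd_\tau L(\psi).\leqno(1.2.2)$$
It suffices to check this for $\psi=x^\nu\tau^q$. For the first equality, multiply (1.2.1) by the $s$-th entry of $\va_i$ and sum over $i$. For the second, sum (1.2.1) over $i$.

The terms of $h/\tau$ have the positive weights $\ga_j$. We may therefore define
$$P_l(\varphi):=L(e^{-h/\tau}\varphi)\qquad\text{for }\varphi\in\C\{x\}\text{ with }\varphi(0)=0.$$
For $\psi=e^{-h/\tau}\varphi$ we have $\tau D_s\psi=e^{-h/\tau}\bigl(\tau D_s\varphi-(D_sh)\varphi\bigr)$ and $\tau^2\dd_\tau\psi=h\psi$. So (1.2.2) becomes
$$P_l\bigl((D_sf)\varphi\bigr)=\tau P_l(D_s\varphi),\qquad P_l(f\varphi)=\tau^2\dd_\tau P_l(\varphi).\leqno(1.2.3)$$

Let $\sigma:=\frac{\rd x_1}{x_1}\wedge\dots\wedge\frac{\rd x_n}{x_n}$, and define $P_l$ on $\Omega^n$ by $P_l(\varphi\sigma):=P_l(\varphi)$. Any $\eta\in\Omega^{n-1}$ can be written as $\sum_s\varphi_s\,\iota_{D_s}\sigma$, where $\iota$ is the interior product and $\varphi_s$ is divisible by $\prod_{i\ne s}x_i$. In particular $\varphi_s(0)=0$, and
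$$\rd f\wedge\eta=\sum_s(D_sf)\varphi_s\,\sigma,\qquad\rd\eta=\sum_s(D_s\varphi_s)\,\sigma.$$
Hence $P_l(\rd f\wedge\eta)=\tau P_l(\rd\eta)$ by (1.2.3). Taking $\eta$ exact, we see that $P_l$ is defined on $\Hf$. Taking $\eta$ arbitrary, we see that it commutes with $\tau$, and so extends to $\Gf$. It transforms $t$ into $\tau^2\dd_\tau$: this holds on $\Hf$ by (1.2.3), and then on $\Gf$ because both operators have commutator $\tau^2$ with $\tau$. Thus $P_l$ transforms $\dd_tt$ into $\tau\dd_\tau$.

Only positive powers of $\tau$ occur in $P_l(\Hf)$. So $P_l$ is $\tau$-adically continuous, and in particular $K$-linear. Moreover $P_l(\om^{(\beta)})$ is killed by a power of $\tau\dd_\tau-\beta$, and is therefore a constant multiple of $\tau^\beta$. By continuity,
$$P_l(\om^{(\beta)})\ \text{ is the term of exponent $\beta$ in }P_l(\om).\leqno(1.2.4)$$

Now expand the exponential:
$$P_l(\om_k)=\sum_{m\in\N^J}\frac{(-u)^m}{m!}\,\tau^{-|m|}\,L\bigl(x^{\rho_k+\sum_jm_j\vb_j}\bigr).\leqno(1.2.5)$$
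In each term we have $p_i\ge-z_i$ by (1.1.1) and (1.1.2). If $p_i$ is a negative integer, then $z_i=1$ and the term vanishes. So only the solutions of (4) in $\N^J\times\N^n$ contribute, and (1.2.5) is $\tau^{\al_l}$ times the right-hand side of (3).

The term indexed by $m$ in (1.2.5) has exponent $\al_k+\sum_jm_j\ga_j$, which exceeds $\al_k$ unless $m=0$. For $m=0$, equation (4) forces $p=0$ and $k=l$. Indeed, $p_i\ge1$ would give $\theta_i(\rho_k)\ge1$ and $\al_k>1$, contrary to (1.1.1). We conclude from (1.2.4) that
$$P_l(v_k)=\delta_{k,l}\,\tau^{\al_l},\qquad P_l(\om_k^{(\beta)})=0\quad(\beta<\al_k).$$
Since $\dim_K\Gf=\mu$, the first equality shows that the $v_l$ form a basis, with dual basis $\tau^{-\al_l}P_l$. The second then shows that $v_k$ is the leading term of $\om_k$. Finally $g_{k,l}=\tau^{-\al_l}P_l(\om_k)$, which is (3).

Applying $\al$ to (4), we find that the terms contributing to $g_{k,l}^{(r)}$ satisfy
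$$\sum_jm_j\ga_j=\al_l-\al_k-r,\leqno(1.2.6)$$
so they are finite in number. Theorem 1 is thus proved.

\sub{Remark 1.2.} The definition of $L$ imitates the classical integral
$$\int_{\R_{>0}^n}e^{-f_1/\tau}x^\nu\sigma=\frac1N\prod_i\Gamma\bigl(\theta_i(\nu)\bigr)\,(\tau/c_i)^{\theta_i(\nu)},\qquad N:=|\det(\va_1,\dots,\va_n)|,$$
which is valid for positive $\tau$, $c_i$, $\theta_i(\nu)$. We have kept one class of exponents modulo $\sum_i\Z\va_i$, and only the functional equation of $\Gamma$.

\sub{1.3. The algorithm.} To compute $g_{k,l}^{(r)}$, list the solutions $m\in\N^J$ of (1.2.6). For each of them compute $p=\theta(\rho_k-\rho_l+\sum_jm_j\vb_j)$, and write down the product in (3) if $p\in\N^n$.

To estimate the cost, assume $J=\{1,\dots,|J|\}$ is nonempty and $|r|\le n$. This range contains every $r\ge1$ with $g_{k,l}^{(r)}\ne0$, as well as the highest power $\lfloor\al_l-\al_k\rfloor$ allowed by (1.2.6). All weights lie in $\frac1N\Z$, and the right-hand side of (1.2.6) is less than $2n$. Tabulate, for each $j$, the elements of $\frac1N\Z\cap[0,2n]$ which belong to $\N\ga_1+\dots+\N\ga_j$. This takes $O(nN|J|)$ steps, and lets us choose $m_{|J|},\dots,m_1$ in turn without meeting a dead end. As $|m|$ and $|p|$ are $O(nN)$, each $m$ is found and processed in $O(nN|J|)$ arithmetic operations. Under (M) and for $r\ge1$, no $m$ is discarded, by Theorem 2. So this is then the cost per monomial of the answer.

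\sub{1.4. Proof of Theorem 2.} The weighted homogeneity is (1.2.6). For the rest we must show that (1.2.6) implies (4), and this is the only place where (M) is used.

\sub{Lemma 1.4.} {\it Assume {\rm(M)} and $\al_\mu-\al_1\ge1$. If $\nu\in\Z^n$ and $\al(\nu)\in\Z$, then $\theta(\nu)\in\Z^n$.}

\medskip\noindent
{\it Proof.} We claim that the vectors $\va_i-\va_{i'}$ ($i\ne i'$) are primitive. After renumbering the variables in the BP case, it is enough to consider
$$\va_1-\va_2=d\,(q_1,-q_2,0,\dots,0),$$
where $d,q_1,q_2$ are positive integers and $q_1,q_2$ are coprime. Put $\beta:=q_1w_1=q_2w_2$, so that $d\beta\le\al(\va_1)=1$. Suppose $d\ge2$. By (1), the points $(1+q_1,1,\dots,1)$ and $(1,1+q_2,1,\dots,1)$ both lie in $E$. They have the same weight $\al_1+\beta$, which must be an integer by (M).

If $n\ge3$, we replace the third entry of both points by $2$. This gives the non-integral multiple spectral number $\al_1+\beta+1/e_3$, contrary to (M). If $n=2$, then $\al_\mu=2-\al_1$, so that $\al_1\le\frac12$. Since also $\beta\le\frac12$, we get $\al_1=\beta=\frac12$. But $\al_1=w_1+w_2=\beta(1/q_1+1/q_2)$. Hence $q_1=q_2=2$, a contradiction. This proves the claim.

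In the BP case the claim says that the $e_i$ are pairwise coprime. So $\sum_i\nu_i/e_i\in\Z$ implies that $e_i$ divides $\nu_i$ for every $i$. For $n=2$, the integral vector $\nu-\al(\nu)\va_1$ lies on the line $\al=0$, and is therefore an integral multiple of the primitive vector $\va_1-\va_2$. The lemma follows.
\medskip

Let now $r\ge1$, and let $m\in\N^J$ satisfy (1.2.6). Then $\al_l-\al_k\ge1$, so the lemma applies. The vector $\nu:=\rho_k-\rho_l+\sum_jm_j\vb_j$ has weight $|m|-r\in\Z$. Hence $p:=\theta(\nu)\in\Z^n$, and $\sum_ip_i=|m|-r$. Since $\al_l>1$, we have $\theta(\rho_l)\in(0,1)^n$ by (1.1.1). Together with (1.1.2) this gives $p_i\ge-\theta_i(\rho_l)>-1$, that is, $p\in\N^n$. By Theorem 1 the coefficient of $u^m$ in $g_{k,l}^{(r)}$ is
$$\frac{(-1)^{|m|}}{m!}\prod_ic_i^{-p_i}\bigl(\theta_i(\rho_l)\bigr)_{p_i},$$
and each rising factorial here is positive. If $|m|=r=1$, then $p=0$ and the coefficient is $-1$. Theorem 2 is thus proved.

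\head{2. Examples}
In this section we evaluate (3) in two cases, and comment on the hypotheses of Theorem 2.

\sub{2.1. Example I.} Take $f=x^9+y^4+u_1x^7y+u_2x^5y^2+u_3x^6y^2+u_4x^7y^2$, so that the $36\ga_j$ are $1,2,6,10$. For $\rho_k=(1,1)$ and $\rho_l=(7,3)$, the degree of $g_{k,l}^{(1)}$ is $\frac6{36}$, and $\theta(\rho_l)=(\frac79,\frac34)$. There are five monomials of this degree:
$$\begin{array}{c|ccccc}
u^m&u_3&u_2^3&u_1^2u_2^2&u_1^4u_2&u_1^6\\[2pt] \hline
\rule{0pt}{14pt}p&(0,0)&(1,1)&(2,1)&(3,1)&(4,1)\\[3pt]
\text{coefficient}&-1&-\frac7{72}&\frac7{27}&-\frac{175}{1458}&\frac{595}{39366}
\end{array}$$
For instance, the last entry is $\frac1{6!}\cdot\frac{7\cdot16\cdot25\cdot34}{9^4}\cdot\frac34$. This agrees with \cite[(2.1.7)]{Sa3}.

\sub{2.2. Example II.} Take the loop polynomial $f_1=\frac16x^6y+\frac15xy^5$. Let $u_1,u_2,u_3$ be the coefficients of $x^5y^2$, $x^4y^3$, $x^3y^4$, which have weights $\frac1{29},\frac2{29},\frac3{29}$. For $\rho_l=(5,5)$ we have $\theta(\rho_l)=(\frac{20}{29},\frac{25}{29})$. With $\rho_k=(1,2)$ and $\rho_k=(2,1)$, formula (3) gives for $g_{k,l}^{(1)}$ respectively
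$$-u_2+\tfrac{60}{29}u_1^2,\qquad-u_3+\tfrac{120}{29}u_1u_2-\tfrac{5880}{841}u_1^3.$$
For $u_1=1$ their common zero is $u_2=\frac{60}{29}$, $u_3=\frac{1320}{841}$. These are the values in \cite[2.6]{Sa3}.

\sub{Remark 2.2.} Replacing $c_1$ by $-c_1$ multiplies each coefficient by $(-1)^{p_1}$, and this destroys the sign rule in both examples. Condition (M) cannot be dropped either. For $f_1=x^6+y^6$, the coefficients $u'$ of $x^3y^4$ and $u''$ of $x^4y^3$ have the same weight, but (3) gives $g_{k,l}^{(1)}=-u'$ for $\rho_k=(1,1)$, $\rho_l=(4,5)$.

\end{document}
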